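\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\t}{\theta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ah}{A^{\mathrm h}}
\newcommand{\ah}{a^{\mathrm h}}
\newcommand{\Hp}{H^1_{\mathrm{per}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Quantitative homogenisation of highly anisotropic fibres\\ without boundary-layer analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
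\maketitle

\begin{abstract}
We consider an $\ep$-periodic composite of cylindrical fibres in an isotropic matrix. The conductivity of the fibres is $\ep^2$ across their axis, and is variable and of order one along it. Cooper and Kamotski (arXiv:2611.18354) proved that the two-scale limit operator approximates the resolvent of this problem to order $\ep$ in the operator norm. We give a short proof of their theorem and of its consequence for the spectral band functions. The proof rests on one explicit flux. Up to terms of order $\ep$, the quadratic form of the resolvent error is the \emph{square} of the distance from this flux to the exact one. It is therefore enough to bound that distance by $\sqrt\ep$, and a cut-off function does so. No boundary-layer problem and no elliptic regularity are needed, and the cross-section of the fibres may be Lipschitz rather than smooth.
\end{abstract}

\section{Introduction}

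For $0<\ep<1$ and $f\in L^2(\RR^3)$, let $u_\ep=L_\ep^{-1}f\in H^1(\RR^3)$ be defined by
\begin{equation}\label{p.whole}
\int_{\RR^3}K_\ep\big(\tfrac{\cdot}{\ep}\big)\nabla u_\ep\cdot\overline{\nabla\phi}
+\int_{\RR^3}u_\ep\overline\phi=\int_{\RR^3}f\overline\phi,\qquad\forall\phi\in H^1(\RR^3).
\end{equation}
The conductivity $K_\ep$ is periodic, with cell $\square=(-\frac12,\frac12)^3$. We write $y=(y',y_3)$, where $y'\in\square'=(-\frac12,\frac12)^2$, and use primes in the same way for other vectors and for the gradient. The cell consists of a fibre $F=B\times(-\frac12,\frac12)$ and a matrix $M=M'\times(-\frac12,\frac12)$, where $M'=\square'\setminus\overline B$, and
\[
K_\ep(y)=I\quad\text{in }M,\qquad K_\ep(y)=\operatorname{diag}\big(\ep^2,\ep^2,a(y_3)\big)\quad\text{in }F.
\]
We assume that $B$ is a Lipschitz domain, that $\overline B\subset\square'$ and that $M'$ is connected. Of $a$ we require only measurability and the bounds $0<\nu\le a\le\nu^{-1}$.

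For constant $a$, the two-scale limit of this problem was found by Cherednichenko, Smyshlyaev and Zhikov \cite{ChSmZh}, and a complete expansion for smooth data was justified in \cite{ChAsy}. Error estimates in the operator norm are known in uniformly elliptic homogenisation \cite{BS04,ZhP05} and for isotropic soft inclusions \cite{ChCo16,CoKaSm,BoDuGl}. For \eqref{p.whole} they are due to Cooper and Kamotski, who announced them in \cite{CoKaPRE} and proved them in \cite{CoKa} for smooth, simply connected $B$. The assumptions above include that case. We know of no other proof, and the purpose of this article is to give a simpler one.

We start from the same reduction to the cell as \cite{CoKa}. Let $\square^*=[-\pi,\pi)^3$, and consider the unitary rescaling and Gelfand transform
\[
(\Gamma_\ep f)(x)=\ep^{3/2}f(\ep x),\qquad
(Uf)(\t,y)=(2\pi)^{-3/2}\sum_{m\in\mathbb Z^3}f(y+m)e^{-\ii\t\cdot(y+m)},\quad\t\in\square^*.
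\]
The map $U\Gamma_\ep$ takes $L_\ep$ to the direct integral over $\square^*$ of the operators $L_{\ep,\t}$ in $L^2(\square)$ whose forms are
\begin{equation}\label{form.ep}
A_{\ep,\t}[\phi]=\ep^{-2}\int_M|(\nabla+\ii\t)\phi|^2+\ep^{-2}\int_Fa\,|(\partial_3+\ii\t_3)\phi|^2
+\int_F|(\nabla'+\ii\t')\phi|^2+\int_\square|\phi|^2,
\end{equation}
for $\phi\in\Hp(\square)$. The limit problem is posed on $V=\CC\dot+H^1_0(B)$. Here and below, elements of $H^1_0(B)$ are extended by zero, and functions of $y'$ are regarded as functions on $\square$. Let $\cH$ be the $L^2(\square)$-closure of $V$ and $\cP:L^2(\square)\to\cH$ the orthogonal projection. For $\xi\in\RR^3$, the self-adjoint operator $\cL_\xi$ in $\cH$ is given by the form
\begin{equation}\label{form.lim}
A_\xi[c+z]=(\Ah\xi\cdot\xi)|c|^2+\ah\xi_3^2\int_B|c+z|^2+\int_B|\nabla'z|^2+\int_\square|c+z|^2,
\qquad c\in\CC,\ z\in H^1_0(B),
\end{equation}
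with the homogenised coefficients $\Ah$ and $\ah$ recalled in Section \ref{sec.lim}. Let $\cE_{\t'}$ be multiplication by $e^{\ii\t'\cdot y'}$. The main result, Theorem \ref{thm.main}, is the estimate
\[
\big\|L_{\ep,\t}^{-1}-\cE_{\t'}^*\cP^*\cL_{\t/\ep}^{-1}\cP\cE_{\t'}\big\|_{L^2(\square)\to L^2(\square)}\le C\ep,
\qquad\t\in\square^*,\quad0<\ep<1.
\]
It yields order-$\ep$ estimates for the reciprocals of the band functions (Theorem \ref{thm.spec}) and for $L_\ep^{-1}$ in the whole space (Theorem \ref{thm.whole}). These three statements are Theorems 7.3, 7.4 and 8.1 of \cite{CoKa}.

The main obstacle is that the corrector for the coefficient $a(y_3)$ is needed in the fibre but not in the matrix, so that it jumps across the interface. In \cite{CoKa} the solution is approximated to order $\ep$ in the energy norm. The jump is removed there by solving a boundary-layer problem, which is analysed with exponentially weighted estimates and a Rellich-type identity. This analysis is combined with a splitting of $\Hp(\square)$, an $\ep$-dependent corrector operator and three intermediate problems.

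None of these is used here. The resolvent error is self-adjoint, so only its quadratic form has to be estimated. We write this form as the difference of the squared norms of two fluxes: the exact one, and an explicit one built from the limit solution. A flux is allowed to jump in the direction tangent to the interface, and the explicit flux satisfies the equation to order $\ep$ with no correction. As a result, the difference of the squared norms equals the squared distance between the fluxes, up to $O(\ep)$. That distance is $O(\sqrt\ep)$, as one sees by cutting off the corrector near the interface. This shortcut is specific to the $L^2$ estimates: we do not recover the order-$\ep$ energy estimates which \cite{CoKa} obtains on the way to them.

Comparing an equilibrated flux with the gradient of a trial function is the hypercircle method of Prager and Synge \cite{PrSy}. Related primal--dual bounds were applied to the energy error of classical homogenisation by Repin, Samrowski and Sauter \cite{ReSaSa}. Cutting off a corrector at the price of $\sqrt\ep$ is classical \cite{JKO}. That such an energy estimate can lead to an order-$\ep$ estimate in $L^2$ is known from the work of Griso \cite{Gr} and Suslina \cite{Su} on bounded domains. The form of the approximation, including the factor $\cE_{\t'}$, is taken from \cite{CoKaSm,CoKa}. Our two preliminary estimates, Propositions \ref{prop.av} and \ref{prop.lim}, are close to Propositions 2.1--2.3 and 5.1 of \cite{CoKa}, and are proved here in full.

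We denote by $(\cdot,\cdot)_\Omega$ and $\|\cdot\|_\Omega$ the inner product and norm of $L^2(\Omega)$, and omit the subscript when $\Omega=\square$. The average over $y_3\in(-\frac12,\frac12)$ is $\langle\cdot\rangle_3$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $B$ and $\nu$. In Sections \ref{sec.apriori}--\ref{sec.red} we fix $0<\ep<1$ and $\t\in\square^*$, and put
\[
\xi=\t/\ep,\qquad E(y')=e^{\ii\t'\cdot y'}.
\]
Thus $|E-1|\le|\t'|\le\ep|\xi|$ and $\nabla'(E\phi)=E(\nabla'+\ii\t')\phi$.

\section{A priori estimates}\label{sec.apriori}

We need the following standard consequences of the assumptions on $B$. The Poincar\'e--Wirtinger and trace inequalities hold in $M'$. There is a bounded extension operator $H^1(M')\to H^1(\square')$. A function in $H^1(\square')$ which vanishes on $M'$ belongs to $H^1_0(B)$. Finally, the $\ep$-neighbourhood of $\partial B$ has area $O(\ep)$.

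The first estimate says that a function of bounded energy, multiplied by $E$, lies within $O(\ep)$ of $V$.

\begin{proposition}\label{prop.av}
For every $\phi\in\Hp(\square)$ there is $\tilde v=\tilde c+\tilde z\in V$ such that
\[
\|E\phi-\tilde v\|+\big\|\nabla'\big(\langle E\phi\rangle_3-\tilde v\big)\big\|_B+\|\phi-\tilde c\|_M
\lesssim\ep\sqrt{A_{\ep,\t}[\phi]}.
\]
\end{proposition}

\begin{proof}
Assume that $A_{\ep,\t}[\phi]=1$, and let $w=\langle E\phi\rangle_3\in H^1(\square')$. Since $|2\pi k+\t_3|\ge\pi$ for integers $k\neq0$, Fourier series in $y_3$ give
\[
\|E\phi-w\|=\|\phi-\langle\phi\rangle_3\|\le\pi^{-1}\|(\partial_3+\ii\t_3)\phi\|\lesssim\ep.
\]
Let $\tilde c$ be the mean of $w$ over $M'$, and let $r\in H^1(\square')$ be the extension of $(w-\tilde c)|_{M'}$. By the Poincar\'e--Wirtinger inequality,
\[
\|r\|_{H^1(\square')}\lesssim\|\nabla'w\|_{M'}\le\|(\nabla'+\ii\t')\phi\|_M\le\ep.
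\]
The function $\tilde v=w-r$ equals $\tilde c$ on $M'$, so it belongs to $V$. The two displays bound the first two terms in the statement.

For $j=1,2$, the periodicity of $\phi$ gives $w(y'+e_j)=e^{\ii\t_j}w(y')$ on the side $y_j=-\frac12$ of $\square'$. On this side, therefore,
\[
(e^{\ii\t_j}-1)\tilde c=r(y'+e_j)-e^{\ii\t_j}r(y').
\]
As $|e^{\ii\t_j}-1|\ge2|\t_j|/\pi$, the trace inequality yields $|\t'||\tilde c|\lesssim\ep$. Hence
\[
\|\phi-\tilde c\|_M=\|E\phi-E\tilde c\|_M\le\|E\phi-\tilde v\|+|\t'||\tilde c|\lesssim\ep.\qedhere
\]
\end{proof}

\section{The limit form}\label{sec.lim}

For $j=1,2$, let $N_j\in\Hp(M')$ be the real, mean-zero solution of the cell problem
\[
\int_{M'}(e_j+\nabla'N_j)\cdot\nabla'\varphi=0,\qquad\forall\varphi\in\Hp(M'),
\]
and fix an $H^1$ extension of $N_j$ to $\square'$. The coefficients in \eqref{form.lim} are
\[
\Ah=|M|\,e_3\otimes e_3+\sum_{j,k=1}^2e_j\otimes e_k\int_{M'}(\delta_{jk}+\partial_kN_j),
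\qquad\ah=\langle a^{-1}\rangle_3^{-1}.
\]
Put $N=\xi_1N_1+\xi_2N_2$ and $p=\xi+\nabla N$, so that $\|N\|_{H^1(\square')}+\|p\|_M\lesssim|\xi|$. The field $p$ does not depend on $y_3$, and $p_3=\xi_3$. The cell problem and periodicity in $y_3$ thus give the first of the identities
\begin{equation}\label{p.id}
(p,\nabla\phi)_M=0\quad\forall\phi\in\Hp(\square),\qquad\|p\|_M^2=\int_Mp\cdot\xi=\Ah\xi\cdot\xi,
\end{equation}
and the second follows on taking $\phi=N$. In particular $\Ah$ is positive definite. Indeed, if $p=0$ in $M$, then $\xi_3=0$ and $\xi'\cdot y'+N$ is constant in $M'$, which forces $\xi'=0$ because $N$ is periodic.

The axial corrector is $N_3(y_3)=\int_{-1/2}^{y_3}(\ah/a-1)$. It is periodic by the definition of $\ah$, and
\begin{equation}\label{N3}
a\,(1+\partial_3N_3)=\ah,\qquad|N_3|+|\partial_3N_3|\lesssim1.
\end{equation}

An element $c+z$ of $V$ equals $c$ on $M$, so $|c|+\|z\|\lesssim\|c+z\|$. Together with the positivity of $\Ah$, this shows that, uniformly in $\xi\in\RR^3$,
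\begin{equation}\label{equiv}
A_\xi[c+z]\lesssim(1+|\xi|^2)|c|^2+(1+\xi_3^2)\|z\|^2+\|\nabla'z\|^2\lesssim A_\xi[c+z].
\end{equation}
Given $f\in L^2(\square)$, the function $v=\cL_\xi^{-1}\cP(Ef)$ is the solution in $V$ of
\begin{equation}\label{p.lim}
A_\xi(v,\tilde v)=(Ef,\tilde v),\qquad\forall\tilde v\in V.
\end{equation}

\begin{proposition}\label{prop.lim}
If $\|f\|=1$ and $v=c+z$ solves \eqref{p.lim}, then
\begin{equation}\label{v.bds}
(1+|\xi|^2)|c|+(1+\xi_3^2)\big(\|z\|+\|v\|\big)+(1+|\xi_3|)\|\nabla'z\|\lesssim1.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{p.lim} and \eqref{equiv}, $A_\xi[v]\le\|v\|\lesssim(1+\xi_3^2)^{-1/2}A_\xi[v]^{1/2}$. Hence $A_\xi[v]\lesssim(1+\xi_3^2)^{-1}$, and \eqref{equiv} bounds every term in \eqref{v.bds} except $|\xi|^2|c|$. For that term, take $\tilde v=1$ in \eqref{p.lim}:
\[
(\Ah\xi\cdot\xi)\,c=(Ef-v,1)-\ah\xi_3^2(v,1)_B=O(1).\qedhere
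\]
\end{proof}

\section{Reduction to the limit form}\label{sec.red}

\begin{theorem}\label{thm.main}
There is a constant $C$, depending only on $B$ and $\nu$, such that
\[
\big\|L_{\ep,\t}^{-1}-\cE_{\t'}^*\cP^*\cL_{\t/\ep}^{-1}\cP\cE_{\t'}\big\|_{L^2(\square)\to L^2(\square)}\le C\ep,
\qquad\forall\t\in\square^*,\quad0<\ep<1.
\]
\end{theorem}

Fix $f$ with $\|f\|=1$. Let $u=L_{\ep,\t}^{-1}f$, and let $v=c+z$ solve \eqref{p.lim}. We express the energies of $u$ and $v$ as squared norms in the single Hilbert space
\[
X=L^2(M)^3\oplus L^2(F)\oplus L^2(F)^2\oplus L^2(\square).
\]
With $D=\ep^{-1}\nabla+\ii\xi$, define $T:\Hp(\square)\to X$ and $\sigma\in X$ by
\begin{equation}\label{T.sigma}
T\phi=\Big(D\phi,\ \sqrt a\,D_3(E\phi),\ \nabla'(E\phi),\ E\phi\Big),\qquad
\sigma=\Big(\ii cp,\ \frac{\ii\xi_3\ah}{\sqrt a}\,v,\ \nabla'z,\ v\Big).
\end{equation}
These give the two fluxes of the introduction, $Tu$ and $\sigma$. From \eqref{form.ep}, \eqref{form.lim}, \eqref{p.id} and $\langle a^{-1}\rangle_3=1/\ah$,
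\begin{equation}\label{norms}
(T\phi,T\tilde\phi)_X=A_{\ep,\t}(\phi,\tilde\phi),\qquad\|\sigma\|_X^2=A_\xi[v].
\end{equation}
The theorem follows from two properties of $\sigma$, which we verify afterwards.

\begin{proposition}\label{prop.flux}
For all $\phi\in\Hp(\square)$, one has $|(\sigma,T\phi)_X-(f,\phi)|\lesssim\ep\|T\phi\|_X$.
\end{proposition}

\begin{proposition}\label{prop.trial}
There is $\psi\in\Hp(\square)$ such that $\|T\psi-\sigma\|_X\lesssim\sqrt\ep$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By \eqref{norms}, $\|Tu\|_X^2=(f,u)\le\|u\|\le\|Tu\|_X$ and $\|\sigma\|_X^2=(Ef,v)\le\|v\|\le\|\sigma\|_X$. So $Tu$ and $\sigma$ have norm at most one, and $\|T\psi\|_X\lesssim1$ by Proposition \ref{prop.trial}.

Let $R=\sigma-Tu$. Since $(Tu,T\phi)_X=(f,\phi)$, Proposition \ref{prop.flux} reads
\begin{equation}\label{orth}
|(R,T\phi)_X|\lesssim\ep\|T\phi\|_X,\qquad\forall\phi\in\Hp(\square).
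\end{equation}
Proposition \ref{prop.trial} and \eqref{orth} give
\[
\|R\|_X^2=(R,\sigma-T\psi)_X+\big(R,T(\psi-u)\big)_X\lesssim\sqrt\ep\,\|R\|_X+\ep,
\]
and hence $\|R\|_X^2\lesssim\ep$. Using \eqref{orth} once more,
\[
(Ef,v)-(f,u)=\|\sigma\|_X^2-\|Tu\|_X^2=\|R\|_X^2+2\operatorname{Re}(R,Tu)_X=O(\ep).
\]
The left-hand side is $(f,Sf)$, where $S=\cE_{\t'}^*\cP^*\cL_\xi^{-1}\cP\cE_{\t'}-L_{\ep,\t}^{-1}$. This operator is bounded and self-adjoint, so its norm is $\sup_{\|f\|=1}|(f,Sf)|\lesssim\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.flux}]
In $(\sigma,T\phi)_X$ the factors $\sqrt a$ cancel. The two terms which contain $\ep^{-1}\nabla$ vanish: $(p,\nabla\phi)_M=0$ by \eqref{p.id}, and $(v,\partial_3(E\phi))_F=0$ because $v$ is independent of $y_3$ and $E\phi$ is periodic in $y_3$. What remains is
\[
(\sigma,T\phi)_X=c\,(p\cdot\xi,\phi)_M+\ah\xi_3^2(v,E\phi)_F+\big(\nabla'z,\nabla'\langle E\phi\rangle_3\big)_B+(v,E\phi).
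\]
Take $\tilde v=\tilde c+\tilde z$ from Proposition \ref{prop.av}. By \eqref{p.id}, equation \eqref{p.lim} can be written as
\[
(Ef,\tilde v)=c\,(p\cdot\xi,\tilde c)_M+\ah\xi_3^2(v,\tilde v)_F+(\nabla'z,\nabla'\tilde v)_B+(v,\tilde v).
\]
Subtracting, and using $(f,\phi)=(Ef,E\phi)$, we find
\begin{align*}
(\sigma,T\phi)_X-(f,\phi)={}&(c\,p\cdot\xi,\,\phi-\tilde c)_M+(\ah\xi_3^2v,\,E\phi-\tilde v)_F\\
&+\big(\nabla'z,\,\nabla'(\langle E\phi\rangle_3-\tilde v)\big)_B+(v-Ef,\,E\phi-\tilde v).
\end{align*}
In each of the four products, the first factor has norm $O(1)$ by \eqref{v.bds} and $\|p\|_M\lesssim|\xi|$. The second has norm $O(\ep\|T\phi\|_X)$ by Proposition \ref{prop.av}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.trial}]
Define $\rho\in H^1_0(B)$ by $\rho(y')=\min\{1,\ep^{-1}\operatorname{dist}(y',\partial B)\}$ for $y'\in B$. In $B$, the functions $1-\rho$ and $\ep|\nabla'\rho|$ lie between $0$ and $1$ and vanish outside a set of area $O(\ep)$. Thus
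\begin{equation}\label{cutoff}
\|1-\rho\|_B+\ep\|\nabla'\rho\|_B\lesssim\sqrt\ep.
\end{equation}
Let $\zeta=z+c\rho\in H^1_0(B)$ and
\[
\psi=c\,(1+\ii\ep N)+\overline E\,\big(z+\ii\ep\xi_3N_3\zeta\big).
\]
Both summands belong to $\Hp(\square)$, the second because $z,\zeta\in H^1_0(B)$ and $N_3$ is periodic and Lipschitz. We have
\[
E\psi=v+s+\ii\ep\xi_3N_3\zeta,\qquad\text{where}\quad s=c\,(E-1+\ii\ep EN).
\]
The function $s$ depends only on $y'$, and $\|s\|_{H^1(\square')}\lesssim\ep|\xi||c|$. So \eqref{v.bds} gives
\begin{equation}\label{small}
(1+|\xi_3|)\|s\|_{H^1(\square')}\lesssim\ep,\qquad(1+\xi_3^2)\|\zeta\|+|\xi_3|\,\|\nabla'z\|+|\xi_3||c|\lesssim1.
\end{equation}
By \eqref{N3}, the second component of $\sigma$ equals $\ii\xi_3\sqrt a\,(1+\partial_3N_3)v$. Since $\zeta-v=c(\rho-1)$, the four components of $T\psi-\sigma$ are
\begin{align*}
(T\psi-\sigma)_1&=-\ep cN\xi&&\text{in }M,\\
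(T\psi-\sigma)_2&=\sqrt a\,\big(\ii\xi_3c\,(\rho-1)\,\partial_3N_3+\ii\xi_3s-\ep\xi_3^2N_3\zeta\big)&&\text{in }F,\\
(T\psi-\sigma)_3&=\ii\xi_3c\,N_3\,\ep\nabla'\rho+\nabla's+\ii\ep\xi_3N_3\nabla'z&&\text{in }F,\\
(T\psi-\sigma)_4&=s+\ii\ep\xi_3N_3\zeta&&\text{in }\square.
\end{align*}
The first line has norm $O(\ep|\xi|^2|c|)=O(\ep)$ by \eqref{v.bds}. The two terms in which $\rho$ appears explicitly have norm $O(\sqrt\ep)$ by \eqref{N3}, \eqref{cutoff} and \eqref{small}. All the other terms have norm $O(\ep)$ by \eqref{N3} and \eqref{small}.
\end{proof}

\section{Spectral analysis}

The form domains $\Hp(\square)$ and $V$ embed compactly in $L^2(\square)$, so $L_{\ep,\t}$ and $\cL_\xi$ have discrete spectra. Let $\lambda_\ep^{(k)}(\t)$ and $\Lambda^{(k)}(\xi)$, $k\in\NN$, be their respective eigenvalues, in non-decreasing order and counted with multiplicity.

\begin{theorem}\label{thm.spec}
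With $C$ as in Theorem \ref{thm.main},
\[
\left|\frac1{\lambda_\ep^{(k)}(\t)}-\frac1{\Lambda^{(k)}(\t/\ep)}\right|\le C\ep,
\qquad\forall k\in\NN,\quad\t\in\square^*,\quad0<\ep<1.
\]
\end{theorem}

\begin{proof}
The operator $\cE_{\t'}^*\cP^*\cL_{\t/\ep}^{-1}\cP\cE_{\t'}$ is unitarily equivalent to $\cL_{\t/\ep}^{-1}\oplus0$ on $\cH\oplus\cH^\perp$. As $\dim\cH=\infty$, its $k$-th largest eigenvalue is $1/\Lambda^{(k)}(\t/\ep)$. By the min-max principle, the $k$-th largest eigenvalues of two non-negative compact operators differ by at most the norm of their difference. Now apply Theorem \ref{thm.main}.
\end{proof}

\section{Comparison to the two-scale operator}

The return to the whole space is a change of variables, as in \cite[Section 8]{CoKa}. The two-scale operator $\mathbb L$ is the self-adjoint operator in $L^2(\RR^3;\cH)$ with the form
\[
\mathbb A[g]=\int_{\RR^3}\Big(\Ah\nabla_xg_0\cdot\overline{\nabla_xg_0}+\ah\|\partial_{x_3}g\|_B^2+\|\nabla_{y'}g_1\|_B^2+\|g\|^2\Big)\,\mathrm dx.
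\]
Its form domain consists of the sums $g=g_0(x)+g_1(x,y')$ with $g_0\in H^1(\RR^3)$, $g_1\in L^2(\RR^3;H^1_0(B))$ and $\partial_{x_3}g_1\in L^2(\RR^3\times B)$.

On $L^2(\RR^3\times\square)$, let the unitary Fourier transform $\cF$ and the rescaling $\Gamma_\ep$ act in the first variable, and let $P$ act as $\cP$ in the second. Let $\chi:L^2(\square^*\times\square)\to L^2(\RR^3\times\square)$ be extension by zero, and let $\cE=\int_{\square^*}^\oplus\cE_{\t'}\,\mathrm d\t$. The connecting isometry of \cite{CoKaSm,CoKa} (see also \cite{Well}) is
\[
J_\ep=\Gamma_\ep^{-1}\cF^{-1}\chi\,\cE\,U\Gamma_\ep:L^2(\RR^3)\to L^2(\RR^3\times\square).
\]

\begin{theorem}\label{thm.whole}
With $C$ as in Theorem \ref{thm.main},
\[
\big\|L_\ep^{-1}-J_\ep^*P^*\mathbb L^{-1}PJ_\ep\big\|_{L^2(\RR^3)\to L^2(\RR^3)}\le C\ep,\qquad0<\ep<1.
\]
\end{theorem}

\begin{proof}
By Plancherel's theorem, $\mathbb A[g]=\int_{\RR^3}A_\xi[(\cF g)(\xi,\cdot)]\,\mathrm d\xi$. By \eqref{equiv}, the form domain of $\mathbb L$ consists exactly of those $g$ for which $(\cF g)(\xi,\cdot)\in V$ for almost every $\xi$ and this integral is finite. Therefore
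\[
\cF P^*\mathbb L^{-1}P\cF^{-1}=\int_{\RR^3}^\oplus\cP^*\cL_\xi^{-1}\cP\,\mathrm d\xi.
\]
Since $\cF\Gamma_\ep^{-1}=\Gamma_\ep\cF$, we have $\cF J_\ep=\Gamma_\ep\chi\,\cE\,U\Gamma_\ep$. Conjugating the direct integral by $\Gamma_\ep\chi$ replaces $\xi$ by $\t/\ep$ and restricts $\t$ to $\square^*$. Consequently,
\[
L_\ep^{-1}-J_\ep^*P^*\mathbb L^{-1}PJ_\ep
=(U\Gamma_\ep)^*\left(\int_{\square^*}^\oplus\Big(L_{\ep,\t}^{-1}-\cE_{\t'}^*\cP^*\cL_{\t/\ep}^{-1}\cP\cE_{\t'}\Big)\,\mathrm d\t\right)U\Gamma_\ep.
\]
The map $U\Gamma_\ep$ is unitary, and the integrand has norm at most $C\ep$ by Theorem \ref{thm.main}.
\end{proof}

\end{document}
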